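# ON THE VARIATIONAL DISTANCE OF TWO MIXTURES OF TREES

Claude

*Autonomous unpublished manuscript*

Mixtures of Markov processes on different trees can generate the same distribution of sequences. We prove that this ambiguity does not grow with the number of leaves. For all nondegenerate parameter values, a mixture of $r$ trees determines each of its trees up to $O(r^3)$ rearrangements, and determines them exactly if they are pairwise more than $Cr$ rearrangements apart. For fixed $r$ and bounded edge lengths, sequences of polynomial length suffice. If the rate matrix is known, so does polynomial time.

**1. Introduction.** Different sites of an alignment often evolve at different rates, or on different trees. This paper asks how much of the underlying trees can be recovered when we are not told which site belongs to which tree. We make no assumption on how the trees are related, and we do not assume that their parameters are generic.

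We begin with terminology. Let $X$ be a set of $n\ge4$ labels. A *tree* is a binary phylogenetic $X$-tree: its leaves are the elements of $X$, and its other vertices have degree 3. The neighbor of a leaf is its *parent*, and a *cherry* is a pair of leaves with the same parent.

Given trees $T,T'$, identify their vertices by a bijection that fixes $X$, and count the edges of $T$ that are not edges of $T'$. Let $\rho(T,T')$ be the least possible count. This metric is the unweighted form of the blow-up distance of Roch and Sly [13]. It is equivalent to the usual tree bisection and reconnection distance: $d_{\rm TBR}\le\rho\le6d_{\rm TBR}$. Indeed, the common edges yield an agreement forest [1], and one move changes at most six edges.

A *Markov tree* $(T,P)$ assigns random states $\sigma_v\in\{1,\dots,q\}$ to the vertices of $T$ so that, given the state of any vertex, the branches at that vertex are independent. For adjacent vertices put $M_{uv}(a,b)=P[\sigma_v=b\mid\sigma_u=a]$. The Markov tree is *$\gamma$-regular*, where $\gamma>0$, if every $M_{uv}$ has all entries at least $\gamma$ and $|\det M_{uv}|\ge\gamma$. Every instance of the general Markov model with positive invertible matrices is $\gamma$-regular for some $\gamma$. For the two-state symmetric (CFN) model with transition probabilities $f\le p_e\le g<1/2$, we can take $\gamma=\min(f,1-2g)$.

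The states at the leaves form a *pattern* $\chi$, whose probability is $P_\chi$. A *mixture* $\mu$ consists of Markov trees $(T_i,P_i)$, its *classes*, with weights $w_i>0$ that sum to 1. It generates $\chi$ with probability $\mu_\chi=\sum_iw_i(P_i)_\chi$. The data are independent patterns, called *sites*.

Throughout, $C,C_1,\dots$ are absolute constants. The letter $c$ denotes a constant that depends only on $q$ and $\gamma$ and may increase from line to line.

**2. Results.** The variational distance of two mixtures is

$$\operatorname{vardist}(\mu,\mu')=\sum_\chi|\mu_\chi-\mu'_\chi|.\tag{2.1}$$

It can vanish when the trees differ. Steel, Székely and Hendy [16] showed that mixtures on any two trees can coincide if rates vary freely across sites. Matsen and Steel [10] showed that two CFN classes on one tree can already mimic another tree; see also [14].

Theorem 3.1 bounds the size of every such example. If two mixtures with at most $r$ classes have the same pattern distribution, then their trees agree in all but $O(r^3)$ of their $2n-3$ edges, whatever $n$, $q$ and the parameters may be. If one mixture has $r$ trees at pairwise distance more than $Cr$, there is no ambiguity at all. Both conclusions persist when the variational distance is at most $n^{-O(r)}$ times the least weight. Hence maximum likelihood attains them from polynomially many sites (Corollary 3.7). For a known reversible rate matrix, Theorem 4.3 attains them in polynomial time.

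The closest earlier work concerns random trees. Steel and Székely [15] proved that two typical trees are at nearly maximal variational distance. Mossel and Roch [11] used this phenomenon to sort sites into classes. They obtained identifiability and polynomial-time reconstruction for a fixed number of trees whose leaves are labeled independently at random, and they posed the case of similar trees as an important open problem. Theorems 3.1 and 4.3 answer it.

To compare the hypotheses, note that at most $(2n)^{3K}$ trees lie within distance $K$ of a given tree, while every tree shape has at least $n!/(6\cdot2^n)$ labelings. So randomly labeled trees are typically more than $n/4$ apart. We need a distance independent of $n$ for exact recovery, and no separation for approximate recovery.

A second line of work proves *generic* identifiability, for example for two or three trees [2, 9], or for trees with a common substructure [8, 12]. Those results exclude an unspecified set of parameters and do not bound the sequence length.

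In our setting the sites cannot be sorted, since different classes may be close in variational distance. We use signed local statistics instead. Their conditional expectation is exactly 1 in one class and exactly 0 in another, and they can be multiplied together. The construction draws on several known ideas: subtree and chain reductions [1], ranks of flattenings [3], inversion of transition matrices [5], the use of nearby leaves [6] and tree chopping [15]. Listing candidates and then selecting by likelihood follows [7].

Some questions remain. The ambiguity can be of order $r$ (Remark 3.6), and we do not know its true order between $r$ and $r^3$. The exponent in our running time grows rapidly with $r$, so the algorithm is not a practical one.

## 3. Mixtures that are close in variational distance have nearly the same trees.

THEOREM 3.1. *There are constants $C$ and $c=c(q,\gamma)$ with the following property. Let $\mu$ and $\mu'$ each be a mixture of at most $r$ $\gamma$-regular classes on $X$, and put*

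$$\Delta=n^{cr}\operatorname{vardist}(\mu,\mu').\tag{3.1}$$

(i) *The classes of $\mu$ and $\mu'$ together can be partitioned into groups so that any two trees in a group satisfy $\rho\le Cr^3$, and the total weights that $\mu$ and $\mu'$ give to any group differ by at most $\Delta$.*

(ii) *Suppose that $\mu$ has $r$ classes, that $\rho(T_i,T_j)>Cr$ for $i\ne j$, and that $\Delta<\min_iw_i$. Then $\mu'$ has $r$ classes, which can be numbered so that $T_i'=T_i$ and $|w_i'-w_i|\le\Delta$. If $\Delta=0$, corresponding classes have the same pattern distribution.*

We first establish four lemmas. Call a path *short* if it has at most $10\log_2n$ edges. We often use the fact that a pendant subtree has a leaf within $\log_2n$ edges of its root.

LEMMA 3.2. *In a $\gamma$-regular Markov tree, take $k\le3$ vertex-disjoint short paths, the $i$th running from $u_i$ to $y_i$. Condition on any states at a set $S$ of vertices off these paths. Then the $q^k\times q^k$ matrix $K$ of joint probabilities of $(\sigma_{u_i})_i$ and $(\sigma_{y_i})_i$ is invertible, and the entries of $K^{-1}$ are at most $n^c$ in absolute value.*

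PROOF. The conditional law is Markov. Along an edge $uv$ of one of the paths, its transition matrix is
$$\frac{M_{uv}(a,b)h(b)}{\sum_{b'}M_{uv}(a,b')h(b')},$$
where $h(b)$ is the probability of the prescribed states on the side of $v$, given $\sigma_v=b$. The function $h$ is a product of at most two factors, each varying by a ratio of at most $1/\gamma$. So this matrix has entries at least $\gamma^3$, and determinant at least $\gamma^{2q+1}$ in absolute value.

We use induction on $k$. One of the paths, say the last, has all the others in a single component of its complement; a path farthest from the first will do. Let $v$ be its vertex adjacent to that component (any of its vertices if $k=1$). Conditioning further on $\sigma_v$ gives
$$K=(A^{\mathsf T}\otimes I)\Bigl(\bigoplus_a p_aK_a\Bigr)(B\otimes I).$$
Here $p_a\ge\gamma^3$ is the conditional probability that $\sigma_v=a$. The matrix $K_a$ belongs to the other paths and the set $S\cup\{v\}$. The stochastic matrices $A$ and $B$ lead from $v$ to $u_k$ and $y_k$, and their determinants are at least $n^{-c}$ in absolute value. The bound follows. □

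Let $T,T'$ be two trees. We partition $X$ into *blocks*, each with a representative leaf, starting from singletons. Let $\bar T,\bar T'$ be the restrictions of the trees to the representatives. If these have at least four leaves and a common cherry, we may *merge* its two blocks, keeping the representative of a smaller one.

After any sequence of merges, each block is the leaf set of the same rooted pendant subtree in $T$ and $T'$. Its representative lies within $\log_2n$ edges of the root. The internal edges of $\bar T,\bar T'$ are edges of $T,T'$.

In $\bar T$ or $\bar T'$, a *triple* is a set of three leaves, none in a cherry, whose parents form a path. A *cell* is a cherry or a triple. The *boundary* $\partial G$ of a cell $G$ is the parent of the cherry, or the two outer parents of the triple. Thus $|\partial G|=|G|-1$, and $\partial G$ separates $G$ from the other leaves.

A leaf set $G$ is *linked* if $|G|$ vertex-disjoint paths join it to leaves outside $G$. A cell of one of $\bar T,\bar T'$ is *discordant* if it is linked in the other.

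LEMMA 3.3. *Merge as long as possible, and let $N$ be the number of discordant cells. Then $\rho(T,T')\le100N$.*

PROOF. If only three blocks remain, then $T=T'$. Assume that there are $m\ge4$ blocks.

In a binary tree, edge-disjoint paths between leaves are vertex-disjoint. By Menger's theorem, an unlinked set $G$ is therefore cut off from the other leaves by fewer than $|G|$ edges. It follows that an unlinked pair is a cherry, and that an unlinked set of three leaves meets a cherry or is a triple. In particular, every cherry of either tree is discordant.

The leaves of $\bar T'$ outside cherries fall into *chains*, that is, maximal sequences $x_1,x_2,\dots$ whose parents form a path. There are at most $N$ cherries, and so at most $2N$ chains. Call $x_k$ *clean* if $x_{k-3},\dots,x_{k+3}$ exist and lie in no discordant cell. The number $b$ of leaves that are not clean is at most $7\cdot3N+6\cdot2N=33N$.

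If $x_k$ is clean, any three consecutive leaves among $x_{k-3},\dots,x_{k+3}$ form a triple of $\bar T$. When two distinct triples share two leaves, the shared leaves have adjacent parents. Hence the parents of $x_k,x_{k+1},x_{k+2}$ form a path in $\bar T$ too, in this order.

Now identify the vertices of $T$ and $T'$ inside the blocks, and identify the two parents of each clean leaf. Identify the remaining vertices arbitrarily. This matches all edges inside blocks. It also matches at least $m-b$ pendant edges and $m-2b$ internal edges of $\bar T'$. Of its $2m-3$ edges, fewer than $3b$ are left. □

Let $(T,P)$ and $(T',P')$ be $\gamma$-regular, with expectations $\mathbb E$ and $\mathbb E'$. A *witness* for $(P,P')$ is a function $\zeta$ of the states of at most 12 leaves, together with a set $W\subseteq X$ containing those leaves, such that

$$\mathbb E[\zeta\mid\sigma_{X\setminus W}]=1,\qquad\mathbb E'[\zeta\mid\sigma_{X\setminus W}]=0.\tag{3.2}$$

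Note that $1-\zeta$ is then a witness for $(P',P)$. Put $s=2^{16}$. A family of witnesses is *spread* if every leaf lies in at most $s$ of its sets $W$.

The next lemma is the main step. Its case (b) is needed only in Section 4.

LEMMA 3.4. *Let $\bar T,\bar T'$ result from any sequence of merges, and let $0<\eta\le1$. Suppose that each of $N\ge2^{14}$ cells $G$ of $\bar T'$ satisfies one of the following:*

(a) *$G$ is linked in $\bar T$;*

(b) *$G$ is also a cell of $\bar T$, and some function $\xi$ of $\sigma_G$ satisfies $|\xi|\le1$, $\mathbb E'[\xi\mid\sigma_{\partial G}]=0$ and $\max|\mathbb E[\xi\mid\sigma_{\partial G}]|\ge\eta$.*

*Then $(P,P')$ has a spread family of at least $N/2$ witnesses, each bounded by $n^c/\eta$.*

PROOF. In case (a), since $|\partial G|<|G|$, there is a function $\xi$ of $\sigma_G$ with $\max|\xi|=1$ and $\mathbb E'[\xi\mid\sigma_{\partial G}]=0$. Put $U=G$ in this case. In case (b), let $U$ be the boundary of $G$ in $\bar T$. In both cases $\tilde\xi=\mathbb E[\xi\mid\sigma_U]$ satisfies $\max|\tilde\xi|\ge\eta$. Also, $\bar T$ has $|U|$ vertex-disjoint paths from $U$ to leaves outside $G$, which in case (b) lead away from the cell. Call these paths *wires*.

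*Chopping $\bar T$.* Each cell puts a mark on each of its leaves, so a leaf gets at most three marks. Root $\bar T$ at an internal vertex. Repeatedly choose a lowest vertex that has more than $s$ marks below it, not counting marks below vertices already chosen. At most $3N/s$ vertices are chosen. Add the branching vertices of the subtree they span, or any one internal vertex if none was chosen.

The resulting set $Z$ has at most $6N/s+1$ elements. Each component of $\bar T-Z$ has at most $s$ marks and at most two neighbors in $Z$. Discard the cells that have a leaf within distance 8 of $Z$. At most $9\cdot2^7|Z|\le N/2$ cells are discarded.

Fix a remaining cell $G$. Let $H$ be the union of the components of $\bar T-Z$ that meet $G$. Let $W$ be the union of the blocks represented in $H$. Every leaf lies in at most $s$ of these sets $W$.

*Shielding $G$.* Let $R$ be the subtree of $\bar T$ spanned by $G\cup Z$. Call a vertex of $H$ *free* if it has degree 2 in $R$. The third branch at a free vertex $v$ avoids $G\cup Z$, and so lies in $H$. Let $y_v$ be a nearest leaf of that branch. In each component of $H$, the tree $R$ joins at most five terminals, so it has at most three branching vertices there.

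Consequently each wire meets a free vertex within distance 4 of $G$. At the first such vertex $v$, divert the wire to $y_v$. The wires remain disjoint, and they are now short paths of $T$. Let $Y$ be the set of their ends.

Next, consider each path from a leaf of $G$ to a vertex $z\in Z$ adjacent to the component of that leaf. On it, take the free vertex nearest to $z$; this is within distance 4 of $z$. These vertices form a set $S$ of size at most 6. The set $S$ separates $G$ from $Z$, and it avoids the wires and the parents of $G$.

*The statistic.* For an assignment $\alpha$ of states to $S$, let $K_\alpha$ be the joint matrix of $\sigma_U$ and $\sigma_Y$ given $\sigma_S=\alpha$. By Lemma 3.2, the vector $\tilde\xi K_\alpha$ has an entry of absolute value at least $\eta n^{-c}$. Given $\sigma_U$, the states $\sigma_G$ are independent of $(\sigma_S,\sigma_Y)$. So there is a function $h_\alpha$ of $\sigma_Y$ with $|h_\alpha|\le n^c/\eta$ and
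$$\mathbb E[\xi h_\alpha\mid\sigma_S=\alpha]=1.$$

For $v\in S$, the columns of the inverse of the transition matrix from $v$ to $y_v$ give functions $\psi_{v,a}$ of $\sigma_{y_v}$. They are bounded by $n^c$ and satisfy $\mathbb E[\psi_{v,a}\mid\sigma_v]=\mathbf 1\{\sigma_v=a\}$. Define

$$\zeta=\xi\sum_\alpha h_\alpha\prod_{v\in S}\psi_{v,\alpha_v}.\tag{3.3}$$

This function depends on at most $3+3+6$ leaves, all in $W$, and is bounded by $n^c/\eta$.

Under $P$, given $\sigma_S$, the components of $T-S$ are independent. Those that meet $G$ contain $Y$ and contain no leaf outside $W$. Each $y_v$ with $v\in S$ lies in a further component of its own, which also has no leaf outside $W$. Therefore $\mathbb E[\zeta\mid\sigma_S,\sigma_{X\setminus W}]=1$.

Under $P'$, the function $\xi$ has conditional mean zero given all leaves outside the blocks of $G$. These include $X\setminus W$ and all the other leaves used in (3.3). This proves (3.2). □

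LEMMA 3.5. *Let $I,J$ be nonempty sets of classes, and put $p=|I||J|$. Suppose that each pair $(i,j)\in I\times J$ has a spread family of at least $200sp$ witnesses bounded by $B\ge1$. Then we can choose one witness $(\zeta_{ij},W_{ij})$ from each family, and a function $\Phi$ of at most $12p$ leaves with $|\Phi|\le(3B)^{|I|+|J|}$, such that*

$$\mathbb E_i[\Phi h]=\mathbb E_i[h]\quad(i\in I),\qquad\mathbb E_j[\Phi h]=0\quad(j\in J)\tag{3.4}$$

*for every function $h$ of the leaves outside $W=\bigcup W_{ij}$. The set $W$ can be made to avoid any four given leaves.*

PROOF. From each family discard the at most $4s$ witnesses whose sets contain a given leaf. Choose one of the rest uniformly, independently for each pair.

For distinct pairs, consider the event that $\zeta_{i'j'}$ uses a leaf of $W_{ij}$. It has probability at most $12/(196p)$, and it shares a choice with fewer than $4p$ other such events. The Lovász local lemma [4] says that events of probability at most $\beta$, each independent of all but $d$ others, can all be avoided if $e\beta(d+1)\le1$. So we can choose the witnesses so that none of these events occurs.

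Number $I$ by $1,\dots,a$ and $J$ by $1,\dots,b$. Put $\Phi=\Phi_{1,1}$, where
$$\Phi_{i,j}=\zeta_{ij}\Phi_{i,j+1}+(1-\zeta_{ij})\Phi_{i+1,j},\qquad\Phi_{i,b+1}=1,\qquad\Phi_{a+1,j}=0.$$
The bound on $|\Phi|$ follows by induction. As a polynomial in the $\zeta_{ij}$, the function $\Phi$ is multilinear. It becomes 1 if a whole row of variables is set to 1, and it becomes 0 if a whole column is set to 0.

Both $h$ and all the other chosen witnesses depend only on leaves outside $W_{ij}$. By (3.2), we may therefore replace $\zeta_{i1},\dots,\zeta_{ib}$ in turn by 1 in $\mathbb E_i[\Phi h]$. Likewise we may replace $\zeta_{1j},\dots,\zeta_{aj}$ by 0 in $\mathbb E_j[\Phi h]$. □

PROOF OF THEOREM 3.1. For any two trees, at least half of the discordant cells belong to one of them. Lemmas 3.3 and 3.4 (with $\eta=1$) thus give a constant $C_1$ such that Lemma 3.5 applies, with $B=n^c$, whenever

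$$\rho(T_i,T_j)\ge C_1|I||J|\qquad\text{for all }i\in I,\ j\in J.\tag{3.5}$$

Suppose that $I,J$ partition the classes of $\mu$ and $\mu'$ and satisfy (3.5). If $J$ is empty, take $\Phi=1$. Let $\mu_I,\mu'_I$ be the weighted sums of the pattern distributions of the classes of $\mu,\mu'$ in $I$. For a function $h$ of at most four leaves with $|h|\le1$, (3.4) gives

$$\Bigl|\sum_\chi(\mu_I-\mu'_I)_\chi h(\chi)\Bigr|=\Bigl|\sum_\chi(\mu-\mu')_\chi\Phi(\chi)h(\chi)\Bigr|\le\Delta_0,\tag{3.6}$$

where $\Delta_0=n^{c_0r}\operatorname{vardist}(\mu,\mu')$ and $c_0=c_0(q,\gamma)$. We take the constant in (3.1) sufficiently larger than $c_0$.

(i) Join two classes if their trees have distance less than $C_1r^2$, and let the groups be the connected components. Distances within a group are at most $2C_1r^3$. Each group $I$ and its complement satisfy (3.5), since $|I||J|\le r^2$. Apply (3.6) with $h=1$.

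(ii) Put $D=4C_1r$ and take $C\ge12C_1$. Every $T_i$ is within $D$ of a tree of $\mu'$. Otherwise (3.6) with $I=\{i\}$ would give $w_i\le\Delta_0$. No tree of $\mu'$ is within $D$ of two of the $T_i$. So $\mu'$ has exactly $r$ classes, paired with those of $\mu$.

Trees from different pairs are more than $D$ apart, so each pair is a set $I$ satisfying (3.5). By (3.6), $|w_i-w_i'|\le\Delta_0$. Moreover, the marginals of $P_i$ and $P_i'$ on any four leaves have variational distance at most

$$2\Delta_0/w_i<2n^{(c_0-c)r}.\tag{3.7}$$

Suppose that $T_i\ne T_i'$, and merge as long as possible. Some cherry $\{x,x'\}$ of $\bar T'_i$ is not a cherry of $\bar T_i$. In $\bar T_i$, let $y,y'$ be nearest leaves in the branches that leave the $xx'$-path at the parents of $x$ and $x'$. Consider the joint matrix of $(\sigma_x,\sigma_{x'})$ and $(\sigma_y,\sigma_{y'})$. Under $P'_i$ it has rank at most $q$, so it is singular. Under $P_i$ its inverse is polynomially bounded, by Lemma 3.2. This contradicts (3.7) if $c$ is large. Hence $T_i=T_i'$.

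Finally, when $\Delta=0$ we use the fact that a regular pattern distribution on a given tree is determined by its marginals on three leaves (cf. [5]). To see this, take a cherry $\{x,x'\}$. The laws of $(\sigma_x,\sigma_{x'})$ given the parent's state span a $q$-dimensional space, which can be read from the marginal on $x,x'$ and any third leaf. Summing over $\sigma_{x'}$ is injective on this space. So the distribution on $X\setminus\{x'\}$ determines that on $X$, and induction applies. □

REMARK 3.6. The bound in (i) cannot be of smaller order than $r$. The law of a regular Markov tree is a normalized product of positive invertible matrices, one for each edge, and every such product is regular. Take an internal edge and its four adjacent edges, and sum over the two inner states. This gives a positive tensor with $q^4$ entries.

Now fix either of the other two quartet topologies. Its regular tensors generate a convex cone whose closure contains all nonnegative product tensors. This cone therefore contains every positive tensor. By Carathéodory's theorem, any regular class has the same pattern distribution as a mixture of at most $q^4$ regular classes on a prescribed nearest neighbor interchange of its tree.

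Start from one class on a long caterpillar. Apply this $t$ times, each time to one of the newest classes, so as to alter $t$ quartets with disjoint spanning subtrees. We obtain a mixture of at most $tq^4$ classes with the original pattern distribution, and one of its trees is at distance at least $t$ from the original tree.

COROLLARY 3.7. *Let $0<\beta<1$, and let $\mu$ be as in Theorem 3.1. Let $\mu'$ maximize the likelihood of $k\ge\beta^{-3}n^{c'r}$ sites from $\mu$ among mixtures of at most $r$ $\gamma$-regular classes, where $c'=c'(q,\gamma)$. Then $\Delta\le\beta$ with probability at least $1-\beta$.*

PROOF. If $\operatorname{vardist}(\nu,\mu)>\delta$, then $\sum_\chi\sqrt{\nu_\chi\mu_\chi}\le e^{-\delta^2/8}$. Write $L$ for the likelihood. Markov's inequality for $\sqrt{L(\nu)/L(\mu)}$ gives

$$\mathbb P\bigl[L(\nu)\ge e^{-k\delta^2/8}L(\mu)\bigr]\le e^{-k\delta^2/16}.\tag{3.8}$$

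Round all parameters up to a fine grid and normalize. This gives $\exp(O(rn\log(rn/\delta)))$ distributions, such that every admissible mixture $\nu$ has one of them, $\nu^\circ$, with $\nu^\circ\ge e^{-\delta^2/8}\nu$ pointwise. In particular, $\operatorname{vardist}(\nu,\nu^\circ)\le\delta$.

Take $\delta=\beta n^{-cr}/2$. A union bound in (3.8) shows that, with probability at least $1-\beta$, the distribution $(\mu')^\circ$ is within $\delta$ of $\mu$. Then $\operatorname{vardist}(\mu,\mu')\le2\delta$. □

**4. Reconstruction in polynomial time.** We now work in the setting of [11], which includes the CFN and Jukes–Cantor models. Fix $r$, numbers $0<f\le g<\infty$, and an irreducible reversible rate matrix $Q$, scaled to have $-1$ as an eigenvalue. Every class is stationary, and its transition matrices are $e^{t_eQ}$ with edge lengths $t_e\in[f,g]$. Such classes are $\gamma$-regular for a fixed $\gamma$. The constant $c$ may now depend on $Q,f,g,r$.

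Let $\varphi$ be an eigenvector for $-1$ with stationary variance 1, and let $d$ denote path length. Then

$$\mathbb E[\varphi(\sigma_x)\varphi(\sigma_y)]=e^{-d(x,y)}.\tag{4.1}$$

We need two further ingredients.

*Witnesses from edge lengths.* Define $\rho_\varepsilon(P,P')$ like $\rho$, but regard an edge as common only if its two lengths differ by at most $\varepsilon$. Composing identifications gives $\rho_{\varepsilon+\varepsilon'}(P,P'')\le\rho_\varepsilon(P,P')+\rho_{\varepsilon'}(P',P'')$.

LEMMA 4.1. *If $0<\varepsilon<1$, $N\ge1$ and $\rho_\varepsilon(P,P')\ge C_2N$, then $(P,P')$ has a spread family of $N$ witnesses bounded by $n^c/\varepsilon$.*

PROOF. Let $\eta$ be $\varepsilon$ divided by a sufficiently large power of $n$. Write $\approx$ for equality up to $n^c\eta$. Consider a cell of both $\bar T$ and $\bar T'$, with the same middle leaf if it is a triple. Call it *concordant* if it fails condition (b) of Lemma 3.4. We first show that concordance forces lengths to agree.

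Let $t_x,t_x'=O(\log n)$ be the lengths of the pendant edges at $x$ in $\bar T,\bar T'$. Put
$$\psi_a^x=e^{-t'_xQ}(\sigma_x,a),\qquad R_x=e^{(t_x-t_x')Q}.$$
Both are bounded by $n^c$. Given state $a'$ at the parent of $x$, the mean of $\psi_a^x$ is $R_x(a',a)$ under $P$, and $\mathbf1\{a'=a\}$ under $P'$.

By reversibility, the diagonal entries of $R_x$ are at least $n^{-c}$. The rows of $R_x$ sum to 1, and $e^{t'_x-t_x}$ is an eigenvalue. So if the off-diagonal entries are $\approx0$, then $t_x\approx t_x'$.

For a concordant cherry $\{x,y\}$, use $\xi=\psi_a^x\psi_b^y$ with $a\ne b$. This gives $R_x(b,a)R_y(b,b)\approx0$. Thus $t_x\approx t'_x$, and likewise $t_y\approx t'_y$.

For a concordant triple $x,y,z$, let $p(l\mid a,b)$ be the probability of state $l$ at the middle parent, given states $a,b$ at the outer parents. Define $p'$ in the same way. The function
$$\xi=\psi_a^x\psi_b^z\bigl(\psi^y_l-p'(l\mid a,b)\bigr)$$
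has conditional mean zero under $P'$. Hence, for all $a'$,
$$R_x(a',a)R_z(b,b)\Bigl[\bigl(p(\cdot\mid a',b)R_y\bigr)(l)-p'(l\mid a,b)\Bigr]\approx0.$$
Taking $a'=a$ gives $pR_y\approx p'$. For $a'\ne a$ we then get $R_x(a',a)[p'(l\mid a',b)-p'(l\mid a,b)]\approx0$. The matrix $p'(\cdot\mid\cdot,b)$ has determinant bounded away from zero, so its rows are separated. Therefore $t_x\approx t_x'$.

Suppose that also $t_y\approx t'_y$. Then $R_y\approx I$, and so $p\approx p'$. Let $t,t'$ be the lengths of the edge between the parents of $x$ and $y$. Up to scaling of rows and columns, $p(\cdot\mid\cdot,b)$ equals $e^{tQ}$. Its determinant divided by the product of its diagonal entries is thus
$$F(t)=\det e^{tQ}\Big/\prod_ae^{tQ}(a,a).$$
The derivative
$$(\log F)'(t)=-\sum_{a\ne l}e^{tQ}(a,l)Q(l,a)\big/e^{tQ}(a,a)$$
is bounded away from zero on $[f,g]$. Hence $t\approx t'$.

Now merge only concordant cherries. Count as discordant also the common cells above that are not concordant, and let $N'$ be the total number of discordant cells. If at least four blocks remain, every cherry is again discordant, and the proof of Lemma 3.3 applies.

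The edges matched in that proof have lengths agreeing up to $n^c\eta\le\varepsilon$. Indeed, if $x_k$ is clean, the triple $x_k,x_{k+1},x_{k+2}$ is concordant. This controls the pendant edges of clean leaves and the edges between the parents of consecutive clean leaves. The length of an edge inside a block, or just above a clean block, is a difference of two distances to a representative. Each of these is zero or was controlled at a merge or in the preceding sentence.

So $\rho_\varepsilon\le100N'+3$, where the last term covers the case of three blocks. Lemma 3.4 completes the proof. □

*Trees from averaged correlations.* Classes that Lemma 4.1 does not separate agree on almost all edges. Their average correlations then allow us to list them.

LEMMA 4.2. *Fix $D$, and let $\varepsilon\le n^{-c}$. Suppose that at most $r$ classes $j$ satisfy $\rho_\varepsilon\le D$ pairwise, and that for all $x,y\in X$ we know*
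$$\kappa(x,y)=\sum_j\lambda_je^{-d_j(x,y)}$$
*to within $\varepsilon$, where $\lambda_j\ge0$ and $\sum\lambda_j=1$. Then in time polynomial in $n/\varepsilon$ we can compute a list that contains every $T_j$, with all edge lengths correct to within $n^c\varepsilon$.*

PROOF. Fix one of the trees, $T$, and identify the vertices of the others with its own. There is a nonempty set $Z$ of $O(1)$ vertices such that every other vertex has the same incident edges in all the trees, with lengths within $\varepsilon$ of those in $T$. At the cost of an error $n\varepsilon$ in $\kappa$, we assume that these lengths are equal. After adding branching vertices to $Z$, each component of $T-Z$ has at most two neighbors in $Z$. Call a pendant subtree *safe* if it avoids $Z$.

We divide $X$ into $O(1)$ *pieces*, as follows.

- A component with two neighbors is a path $v_1,\dots,v_m$ carrying safe subtrees $A_1,\dots,A_m$. If $m\ge5$, the leaves of $A_3,\dots,A_{m-2}$ form a piece, with *gates* $v_2$ and $v_{m-1}$.
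- The remaining $A_k$, and the components with one neighbor, are $O(1)$ safe subtrees. In each, the leaves below a grandchild of the root form a piece, whose gate is the vertex just above that grandchild.
- Each of the $O(1)$ leaves left over is a piece by itself.

Let $B$ be a piece with a gate $u$. Of the two branches at $u$ that do not contain $B$, one is a safe subtree; let $y_2$ be a nearest leaf in it. The other contains a leaf $y_1$ joined to $u$ by a short path that avoids $Z$. Put
$$\Gamma_u(x)=e^{d(u,y_1)}\kappa(x,y_1)-e^{d(u,y_2)}\kappa(x,y_2).$$

The contribution of class $j$ to $\Gamma_u(x)$ depends on which branch of $T_j$ at $u$ contains $x$. It is zero in the branch of $B$. It is at least $2f\lambda_je^{-d_j(x,u)}$ in the branch of $y_1$, and at most the negative of this in the branch of $y_2$. The last branch has the same leaves in every class, so contributions never cancel.

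In each $T_j$, a leaf $x\notin B$ is separated from $B$ by a gate. Hence $\Gamma(x)=\sum_u|\Gamma_u(x)|$, summed over the gates, satisfies

$$\Gamma(x)=0\quad(x\in B),\qquad\Gamma(x)\ge2f\max_{y\in B}\kappa(x,y)\quad(x\notin B).\tag{4.2}$$

On $B$ we have $\kappa=e^{-d}$. Assign to each vertex spanned by $B$ a nearest leaf of $B$; adjacent vertices receive leaves joined by a short path. So, for a suitable $\tau=n^{-c}$, the pairs with $\kappa\ge2\tau$ connect $B$.

Using the estimates, join $x$ and $y$ when $\kappa(x,y)\ge\tau$, and delete every $x$ with $\Gamma(x)>f\tau/2$. By (4.2), $B$ is a component of the resulting graph. The function $\Gamma$ is specified by at most four leaves and four coefficients in $[1,n^c]$. Trying all leaves, and all coefficients on a grid of mesh $\varepsilon$, gives a polynomial list of sets that includes every piece with a gate. Add all singletons to it.

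For each listed set $B$ we try to compute $T|_B$ by merging cherries, keeping representatives as in Section 3. Suppose that $B$ is a piece, so that the edges of $T|_B$ have lengths in $[f,3g]$. If representatives $x,x'$ form a cherry, then
$$\kappa(x,y)\kappa(x',y')-\kappa(x,y')\kappa(x',y)=0$$
for all other representatives $y,y'$. If they do not, nearest leaves $y,y'$ branching off at their parents make this difference at least $n^{-c}$. So we recover $T|_B$. The four-point formula, applied to nearby leaves, gives its edge lengths to within $n^c\varepsilon$.

Finally, $T$ arises from the trees $T|_B$ by subdividing $O(1)$ edges and adding $O(1)$ vertices and edges. Try all choices of pieces and all such operations. Give the new and subdivided edges all lengths on the grid, and clip all lengths to $[f,g]$. This produces the required list. □

We can now reconstruct an arbitrary mixture.

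THEOREM 4.3. *Fix $Q,f,g,r$, and let $0<\delta<1$. There is an algorithm that uses $(n/\delta)^{O(1)}$ sites and time and has the following property. For every mixture $\mu$ of at most $r$ classes with weights at least $\delta$, it returns, with probability at least $1-\delta$, a mixture $\mu'$ of at most $r$ classes with $\operatorname{vardist}(\mu,\mu')\le\delta$.*

*Consequently, if the weights are at least $n^{-O(1)}$, every tree of $\mu$ is recovered in polynomial time up to distance $Cr^3$. If $\mu$ has $r$ trees at pairwise distance more than $Cr$, they are all recovered exactly.*

PROOF. Let $\varepsilon$ be a sufficiently large power of $\delta/n$. Put $\ell=4sr^2+1$ and $D=C_2(200sr^2+\ell)$. Join two classes of $\mu$ if $\rho_\varepsilon<D$, and let $I$ be a connected component, of total weight $w_I$. Within $I$ we have $\rho_{r\varepsilon}\le rD$.

Apply Lemmas 4.1 and 3.5 to $I$ and its complement $\ell$ times, never reusing a witness. We obtain functions $\Phi_1,\dots,\Phi_\ell$, each depending on at most $12r^2$ leaves and bounded by a polynomial in $n/\delta$. (If the complement is empty, take $\Phi_m=1$ and $W=\varnothing$.)

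The families are spread, so any leaf lies in at most $sr^2$ of the $\ell$ associated sets $W$. By (3.4) and (4.1), for every $x,y\in X$, more than half of the indices $m$ satisfy

$$\mathbb E_\mu\bigl[w_I^{-1}\Phi_m\,\varphi(\sigma_x)\varphi(\sigma_y)\bigr]=\sum_{j\in I}\frac{w_j}{w_I}e^{-d_j(x,y)}.\tag{4.3}$$

So the right side is the median over $m$ of the left side.

The algorithm first estimates all marginals of $\mu$ on at most $12r^2+2$ leaves. By Hoeffding's inequality, polynomially many sites give any prescribed inverse polynomial accuracy, with probability at least $1-\delta/2$.

It then tries every $\ell$-tuple of functions of at most $12r^2$ leaves, with values on a fine grid in a polynomially bounded range. There are polynomially many tuples, since $q$ and $r$ are fixed. For each tuple it computes the medians for all $x,y$, and runs Lemma 4.2 with tolerance $r\varepsilon$. For each $I$, some tuple approximates $(w_I^{-1}\Phi_m)_m$ well enough to give (4.3) to within $\varepsilon$. The combined list thus contains every class of $\mu$, with edge lengths correct to within $n^c\varepsilon$.

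Form all mixtures of at most $r$ listed classes, with weights on a grid. The entries of $e^{tQ}$ are Lipschitz in $t$ and bounded below on $[f,g]$. So one of these mixtures is at least $e^{-\delta^2/8}\mu$ pointwise. Return a mixture that has the largest likelihood on $k$ fresh sites. By (3.8) and a union bound, $k=O(\delta^{-2}\log(n/\delta))$ ensures that it is within $\delta$ of $\mu$, except with probability $\delta/2$.

The last two assertions follow from Theorem 3.1, on taking $\delta<n^{-cr}\min_iw_i$. □
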